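\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.6cm]{geometry}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Non-concentration by monotonicity]{Non-concentration of Laplace eigenfunctions on manifolds with boundary via a monotonicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi_\lambda$ be a Dirichlet or Neumann eigenfunction with eigenvalue $\lambda^2$ and unit $L^2$ norm on a compact Riemannian manifold $\Omega$ of dimension $n\geq 2$. We give a short proof of the estimates of Christianson and Toth,
$$\|\phi_\lambda\|^2_{L^2(B(p,\mu))}\leq C\mu \quad (\mu\geq\lambda^{-1}),\qquad
|\phi_\lambda(p)|\leq C\lambda^{\frac n2}\|\phi_\lambda\|_{L^2(B(p,\lambda^{-1}))},$$
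uniformly in $p\in\overline\Omega$, the second in this pointwise form. Each comes from one application of the divergence theorem on a ball. No microlocal analysis, parametrix or boundary trace estimate is used. The argument also covers surfaces and $C^{1,1}$ boundaries.
\end{abstract}

\maketitle

\section{Introduction}

How much of the mass of an eigenfunction can lie in a small ball? On a compact manifold without boundary, Sogge \cite[(4.1)]{So} showed by means of the wave parametrix that a normalized eigenfunction of frequency $\lambda$ satisfies
\begin{equation}\label{sogge}
\|\phi_\lambda\|^2_{L^2(B(p,\mu))}\leq C\mu,\qquad \mu\geq\lambda^{-1}.
\end{equation}
Christianson and Toth \cite[Theorem 1]{CT} carried this bound up to a smooth boundary, for $n\geq3$ and $\mu\geq C_\Omega\lambda^{-1}$. They factorize the Helmholtz operator microlocally, after a frequency localization that depends on boundary trace estimates, including Tataru's bound in the Neumann case. The purpose of this note is to deduce their theorem from a first order differential inequality for the energy in a ball.

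Throughout, $(\Omega^n,g)$ is a compact smooth Riemannian manifold with smooth, possibly empty, boundary, and $B(p,\mu)$ is the metric ball in $\overline\Omega$. We write $h=\lambda^{-1}$ and consider
$$-h^2\Delta_g\phi_h=\phi_h,\qquad \|\phi_h\|_{L^2(\Omega)}=1,$$
with Dirichlet or Neumann boundary conditions. Treating real and imaginary parts separately, we may take $\phi_h$ real. We use three basic facts: $\phi_h\in C^\infty(\overline\Omega)$; $\|h\nabla_g\phi_h\|_{L^2(\Omega)}=1$, by Green's formula; and $h$ is bounded above, since the spectrum is discrete.

\begin{theorem}\label{thm1}
Let $n\geq2$. There is a constant $C=C(\Omega,g)$ such that for every eigenfunction $\phi_h$, every $p\in\overline\Omega$ and every $\mu>0$,
\begin{equation}\label{main}
\int_{B(p,\mu)}\big(\phi_h^2+|h\nabla_g\phi_h|_g^2\big)\,dV_g\leq C(\mu+h).
\end{equation}
In particular, $\|\phi_h\|^2_{L^2(B(p,\mu))}\leq 2C\mu$ whenever $\mu\geq h$.
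\end{theorem}

\begin{remark}
Zonal spherical harmonics saturate \eqref{main} at every scale $h\leq\mu\leq1$; see \cite[\S4]{So}. The extensions to $n=2$ and to $C^2$ boundaries were anticipated in \cite[Remark 2]{CT}. The first is part of the theorem, and the second is proved in Remark \ref{last}(b).
\end{remark}

\begin{remark}
The tools are classical. Our multiplier $x\cdot\nabla+\frac{n-1}2$ is the Rellich-type part of that of Morawetz and Ludwig \cite{ML}, and the corresponding identity for variable coefficients can be found in \cite[\S4]{GPS}. Perthame and Vega \cite{PV} used radial multipliers to bound $\sup_r r^{-1}\int_{|x|<r}|\nabla u|^2$ for the Helmholtz equation in $\R^n$. Trading the boundary for a Lipschitz metric by reflection is standard: see \cite{SS} for eigenfunctions, and \cite[\S4]{Ch} for its use with a monotonicity formula. Our contribution is to observe that these tools prove \eqref{main} directly.
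\end{remark}

\begin{remark}
The closest earlier arguments for eigenfunctions also use Rellich-type identities, but in one coordinate direction at a time. For convex planar domains with corners, \cite{CT2} reaches the scales $\mu=h^\delta$, $\delta<1$, by an induction on scales. For Lipschitz metrics, Smith \cite{Sm} and Koch, Smith and Tataru \cite[\S2]{KST} estimate the energy flux through hyperplanes. That flux has to be bounded from \emph{below}, which calls for frequency cutoffs. Here the flux through a sphere only has to be bounded from \emph{above}, and this can be done pointwise.
\end{remark}

\section{Proof of Theorem \ref{thm1}}

We begin with an interior estimate for equations with Lipschitz coefficients. By reflection, it then applies at every point of $\overline\Omega$.

\subsection{The interior estimate}\label{interior}

The symbols $\nabla$, $\dv$ and $|\cdot|$ without subscript are Euclidean. We put $B_r=\{x\in\R^n:|x|<r\}$ and $S_r=\partial B_r$. Let $0<R\leq1$, and let $u\in C^{1,1}(\overline{B_R})$ be a real function satisfying, almost everywhere,
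\begin{equation}\label{model}
h^2\dv(A\nabla u)+mu=0,\qquad\text{where } A(0)=I,\quad m(0)=1.
\end{equation}
Here the symmetric matrix $A(x)$ and the function $m(x)$ are Lipschitz with constant $L$. In this subsection constants depend only on $n$ and $L$.

\begin{lemma}\label{mono}
Let $w=u^2+h^2|\nabla u|^2$ and $E(r)=\int_{B_r}w\,dx$. For a suitable $C$, the function
$$r\longmapsto e^{Cr}\,\frac{E(r)}{r+nh}$$
is nondecreasing on $(0,R]$.
\end{lemma}

\begin{proof}
Write $X=x\cdot\nabla$ and $q=h^2A\nabla u\cdot\nabla u$, and consider the Lipschitz vector field
$$J=2h^2(Xu)A\nabla u+(mu^2-q)\,x+(n-1)h^2uA\nabla u .$$
By \eqref{model} and the relation $\nabla Xu=\nabla u+X\nabla u$, its three terms have divergences
\begin{gather*}
X(q-mu^2)+2q+(Xm)u^2-h^2(XA)\nabla u\cdot\nabla u,\\
(X+n)(mu^2-q),\qquad\text{and}\qquad (n-1)(q-mu^2).
\end{gather*}
Adding them, we find that almost everywhere in $B_r$,
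\begin{equation}\label{divJ}
\dv J=(m+Xm)u^2+h^2(A-XA)\nabla u\cdot\nabla u\geq(1-Cr)\,w .
\end{equation}
On $S_r$ we have $A=I+O(r)$, $m=1+O(r)$ and $Xu=r\partial_ru$. Hence
\begin{align}
J\cdot\frac xr&=r\big(u^2+2h^2(\partial_ru)^2-h^2|\nabla u|^2\big)+(n-1)h^2u\,\partial_ru+O\big(r(r+h)w\big)\nonumber\\
&\leq(1+Cr)(r+nh)\,w,\label{fluxJ}
\end{align}
because $|\partial_ru|\leq|\nabla u|$ and $h|u\,\partial_ru|\leq w$. Since $E'(r)=\int_{S_r}w\,d\sigma$, the divergence theorem turns \eqref{divJ} and \eqref{fluxJ} into
\begin{equation}\label{odeE}
(1-Cr)E(r)\leq(1+Cr)(r+nh)E'(r).
\end{equation}
As $\frac{1-t}{1+t}\geq1-2t$ for $t\geq0$, it follows that $E'\geq\big(\frac1{r+nh}-2C\big)E$. This is the assertion, with $2C$ in place of $C$.
\end{proof}

\subsection{Estimates up to the boundary}\label{boundary}

Each interior point of $\Omega$ is the centre of a chart $\kappa:Q\to\Omega$, where $Q=[-\delta,\delta]^n$. Each boundary point is the centre of a Fermi chart $\kappa:Q\cap\{y_n\geq0\}\to\overline\Omega$, in which $\partial\Omega=\{y_n=0\}$ and $g_{in}=\delta_{in}$. In either case put $u=\phi_h\circ\kappa$.

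In a Fermi chart, extend $\kappa$ and the $g_{ij}$ to $Q$ evenly in $y_n$. Extend $u$ evenly in the Neumann case and oddly in the Dirichlet case. Since $g_{in}=0$ for $i<n$, the reflection $y_n\mapsto-y_n$ is an isometry, so $-h^2\Delta_gu=u$ on both sides of $\{y_n=0\}$. Among $u$ and its first derivatives, those that are odd in $y_n$ vanish on $\{y_n=0\}$ by the boundary condition. Thus $g_{ij}$, $u$ and $\nabla u$ are continuous on $Q$ and smooth on each closed half, and so they are Lipschitz.

Fix finitely many of these charts such that the sets $\kappa(\frac12Q)$ cover $\overline\Omega$. Given $p\in\overline\Omega$, write $p=\kappa(y_0)$ with $y_0\in\frac12Q$, and set
$$y=y_0+\big(g_{ij}(y_0)\big)^{-1/2}x,\qquad F(x)=\kappa(y).$$
In the $x$ coordinates $g_{ij}(0)=\delta_{ij}$, so $u$ satisfies \eqref{model} on a ball $B_R$, with
$$m=\sqrt{\det (g_{ij})},\qquad A=m\,(g^{ij}).$$
The matrices $(g_{ij}(y_0))^{\pm1/2}$ are uniformly bounded, so $R$ and $L$ can be chosen to depend only on $(\Omega,g)$. After decreasing $R$, we also have $\frac12|v|\leq|v|_g\leq2|v|$ for all tangent vectors $v$ over $B_R$. Comparing the lengths of curves that start at $p$ gives
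\begin{equation}\label{balls}
B(p,r/2)\subset F(B_r)\subset B(p,2r),\qquad 0<r\leq R.
\end{equation}

The map $F$ is at most two-to-one, and it is a local isometry off the reflecting hyperplane. Therefore
$$E(R)\leq C\int_\Omega\big(\phi_h^2+|h\nabla_g\phi_h|_g^2\big)\,dV_g=2C.$$
For $\mu\leq R/2$, we conclude from \eqref{balls} and Lemma \ref{mono} that
$$\int_{B(p,\mu)}\big(\phi_h^2+|h\nabla_g\phi_h|_g^2\big)\,dV_g\leq CE(2\mu)\leq C'\,\frac{2\mu+nh}{R+nh}\,E(R)\leq C''(\mu+h).$$
For $\mu>R/2$, the left side is at most $2\leq4\mu/R$. This proves Theorem \ref{thm1}. \qed

\section{From non-concentration to $L^\infty$ bounds}

The estimate
\begin{equation}\label{sup}
\|\phi_h\|_{L^\infty(\Omega)}\leq Ch^{\frac{1-n}2}
\end{equation}
goes back to Levitan, Avakumovi\'c and H\"ormander for closed manifolds (see \cite{Ho}). It is due to Grieser \cite{Gr} when there is a boundary, and to Smith \cite{Sm} for Lipschitz metrics. Christianson and Toth recover \eqref{sup} from Theorem \ref{thm1} by means of a second theorem, which bounds $\|\phi_h\|_{L^\infty}$ by the mass in balls of radius $h$; for closed manifolds see \cite[(3.3)]{So}. Their proof, for $n\geq3$, uses expansions of Green's functions and a maximum principle in a boundary layer. The method of the previous section gives a pointwise version.

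\begin{theorem}\label{thm2}
Let $n\geq2$. There is a constant $C=C(\Omega,g)$ such that for every eigenfunction $\phi_h$ and every $p\in\overline\Omega$,
\begin{equation}\label{mean}
|\phi_h(p)|\leq Ch^{-\frac n2}\|\phi_h\|_{L^2(B(p,h))}.
\end{equation}
In particular, $\|\phi_h\|_{L^\infty(\Omega)}\leq Ch^{-\frac n2}\sup_{p\in\Omega}\|\phi_h\|_{L^2(B(p,h))}$.
\end{theorem}

This is a mean value inequality of a standard kind. The identity that we use for it is familiar from the theory of frequency functions; see \cite[\S4.1]{Ph} for the harmonic case.

\begin{proof}
Keep the coordinates of \S\ref{boundary}. Put $H(r)=\int_{B_r}u^2\,dx$ and $\rho=\min(h/2,R)$. Since $h$ is bounded above, $\rho$ is comparable to $h$, and both $r$ and $r^2/h^2$ are $O(r/h)$ for $0<r\leq\rho$. Fix such an $r$ and let
$$K=u^2Ax+(r^2-|x|^2)\,uA\nabla u .$$
In $\dv K$ the two terms $\pm2u\,Ax\cdot\nabla u$ cancel. Since $A>0$ and $\dv(Ax)=n+O(r)$, we get, almost everywhere in $B_r$,
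$$\dv K=u^2\dv(Ax)+(r^2-|x|^2)\big(A\nabla u\cdot\nabla u-h^{-2}mu^2\big)\geq n(1-Cr/h)\,u^2 .$$
On $S_r$ the second term of $K$ vanishes, so $K\cdot x/r\leq r(1+Cr/h)u^2$. By the divergence theorem,
\begin{equation}\label{odeH}
n(1-Cr/h)H(r)\leq r(1+Cr/h)H'(r).
\end{equation}
As before, this implies $H'\geq\big(\frac nr-\frac{2nC}h\big)H$, so $e^{2nCr/h}r^{-n}H(r)$ is nondecreasing on $(0,\rho]$. Its limit as $r\to0$ is $|B_1|\,\phi_h(p)^2$. Hence, by \eqref{balls},
\[
|B_1|\,\phi_h(p)^2\leq e^{nC}\rho^{-n}H(\rho)\leq C'h^{-n}\|\phi_h\|^2_{L^2(B(p,h))}.\qedhere
\]
\end{proof}

\begin{remark}\label{last}
(a) Taking $\mu=h$ in Theorem \ref{thm1} and applying Theorem \ref{thm2} gives \eqref{sup}. In turn, \eqref{sup} gives $\|\phi_h\|^2_{L^2(B(p,\mu))}\leq C\mu^nh^{1-n}\leq C\mu$ for $\mu\leq h$. So \eqref{sogge} holds up to the boundary for all $\mu>0$.

(b) Both theorems remain true when $\overline\Omega$ is a compact domain with $C^{1,1}$ boundary in a smooth manifold and $g$ is Lipschitz. Eigenfunctions are then weak solutions, and \eqref{mean} is understood for almost every $p$. Two points in the proofs need attention.

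The first is a substitute for Fermi charts, for which we use the known device of mollifying the normal (compare \cite{AE}). Flatten the boundary by a $C^{1,1}$ chart. The inward unit normal $N(y')$ is then Lipschitz; let $N_t$ be its mollification at scale $t$. The first derivatives of $N_t(y')$ in $(y',t)$ are $O(1)$, and the second derivatives are $O(1/t)$. So the map
$$y\longmapsto(y',0)+y_nN_{y_n}(y')$$
is $C^{1,1}$ up to $\{y_n=0\}$, where its $y_n$-derivative is $N$. By the inverse function theorem it defines a boundary chart in which $g$ is Lipschitz and the entries $g_{in}=g_{ni}$, $i<n$, vanish on $\{y_n=0\}$. Extend these entries oddly and the others evenly. The resulting metric is Lipschitz, and the reflection is again an isometry.

The second is the regularity of $u$. Splitting test functions into even and odd parts shows that the extended $u$ is an $H^1$ weak solution of \eqref{model}. Weak solutions of a uniformly elliptic equation with Lipschitz coefficients belong to $H^2_{loc}$ \cite[Theorem 8.8]{GT}. Hence $J,K\in W^{1,1}_{loc}$, and \eqref{odeE} and \eqref{odeH} hold for almost every $r$. This suffices, because $E$ and $H$ are absolutely continuous. The limit $r\to0$ in the last proof is valid at every interior Lebesgue point $p$ of $\phi_h^2$.
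\end{remark}

\end{document}
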